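\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Pb}{\bar\Phi}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}

\title{Conditional independence of level exceedances in multiple hypothesis testing, without mixing assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Large families of Student's $t$-tests are often calibrated as though they were independent. Existing justifications require dependence to be weak or of short range. We determine what happens when that requirement is dropped. Suppose only that the correlations are bounded above by a number less than 1, that the squared data are uniformly integrable, and that the logarithm of the number of tests is of smaller order than the sample size. We show that, at critical points of Bonferroni order, false positives never form correlated clusters. Conditional on all but a vanishing fraction of the sample, they can be coupled to a Poisson process. The possible limits of the smallest $p$-values are therefore Poisson processes with a random rate of mean at most 1, and every such process occurs. This classification gives sharp bounds for generalized family-wise error rates. With no restriction at all on the dependence, we show that independence is asymptotically least favourable for the family-wise error rate.

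\medskip
\noindent\emph{Keywords:} Cox process; family-wise error rate; Gaussian extremes; information inequality; Poisson approximation; strong dependence; Student's $t$-statistic.
\end{abstract}

\section{Introduction}

In genomics and elsewhere, a very large number, $p$, of $t$-statistics is computed from a comparatively small number, $n$, of data vectors. The components of those vectors are dependent, yet error rates are commonly assessed as if they were not. Hall and Wang (2010) gave a justification of this practice. They coupled the high-level exceedances of the $t$-statistics with those of independent variables, assuming three finite moments and three further conditions: the components are $\kappa$-dependent, their correlations are bounded away from 1, and $\log p=o(n)$.

The first of these conditions is the hardest to defend. Batch effects, shared pathways and unmeasured covariates link components that are far apart in any ordering; see Efron (2007) and Leek and Storey (2008). Nor can the condition be removed without changing the conclusion, since common correlations as small as $1/\log p$ alter the distribution of the largest of $p$ normal variables. It is therefore natural to ask which patterns of false positives are possible when nothing is assumed about the range or the form of the dependence.

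We answer this question for critical points at which the expected number of false positives is bounded. We delete $\kappa$-dependence and put nothing in its place. The correlation matrix may be dense and singular, and uncorrelated components may depend on one another in any way. Nevertheless, the exceedances are asymptotically independent once we condition on all but $o(n)$ of the data vectors. On the scale of $p$-values, the whole effect of dependence is to multiply the rate of false positives by one random number, whose mean is at most 1.

The main difficulty is present already for normal data, and we have not found the result in the literature even in that case. If the smallest eigenvalue of the correlation matrix is bounded away from zero, normal variables are independent given a latent vector. A bound on individual correlations gives no such representation. Each variable may have $p^c$ strongly correlated neighbours, and the expected number of correlated pairs of exceedances may diverge, so that moment methods fail. We argue by contradiction. If correlated pairs occur, they can be assembled into a tree of exceedances. The leaves of a suitable tree almost identify its root, and resampling the root given the leaves produces more high values than a normal vector can have. The passage to general data uses only a finite-dimensional central limit theorem, applied to a short block of the sample. This is why $\log p=o(n)$ suffices.

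There is a large literature on Poisson limits under weak dependence. It includes Berman (1964) and Isaev \emph{et al.}~(2021) for normal variables, and Clarke and Hall (2009), Cai \emph{et al.}~(2014) and Liu and Shao (2014) for test statistics. Random intensities arise for stationary normal sequences with correlations of order $1/\log p$; see Mittal and Ylvisaker (1975) and Leadbetter \emph{et al.}~(1983). Su and Zhao (2026) and Wu \emph{et al.}~(2026) work, as we do, with a bound on individual correlations. They approximate $t$-statistics by correlated normal variables, for which $\log p=o(n^{1/3})$ is in general necessary, whereas our aim is to identify the structure of the exceedances. Chatterjee \emph{et al.}~(2013) showed that every extremal Gaussian field has many nearly orthogonal near-maxima. That intermediate correlations are \emph{absent} among the highest values is known for particular models, such as branching Brownian motion (Arguin \emph{et al.}~(2011)) and the planar free field (Ding and Zeitouni (2014)).

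Several of our tools are borrowed. Obtaining Poisson structure from a small resampling of the noise follows Ruzmaikina and Aizenman (2005) and Biskup and Louidor (2016). The anti-concentration argument in Step~3 is of the type used by Nazarov (2003), and the use of a nearly constant F\"ollmer drift is related to Eldan (2018). Conditional resampling of a label is the copying device of Zhang and Yeung (1998). Duplicating points to reach a contradiction is also the strategy of Panchenko's (2013) proof of ultrametricity.

\section{Results and applications}

\subsection{Model and main results}

We observe $U_{ij}$, for $1\le i\le p$ and $1\le j\le n$. The vectors $(U_{1j},\ldots,U_{pj})$ are independent and identically distributed, their distribution may depend on $n$, and $p=p(n)\to\infty$. Put $T_i=n^{1/2}\bar U_i/S_i$, where $\bar U_i=n^{-1}\sum_jU_{ij}$ and $S_i^2=n^{-1}\sum_jU_{ij}^2-\bar U_i^2$. We interpret $0/0$ as 0 and permit infinite values. False positives involve only the true null hypotheses, so we take all means to be zero. We assume that
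\begin{equation}\label{mom}
E(U_{i1})=0,\qquad E(U_{i1}^2)=1,\qquad
\lim_{b\to\infty}\limsup_{n\to\infty}\max_iE\{U_{i1}^2\,1(|U_{i1}|>b)\}=0.
\end{equation}
The last part holds if moments of some order greater than 2 are bounded. Writing $\rho_{il}=\operatorname{corr}(U_{i1},U_{l1})$, we ask that, for a constant $\rho$,
\begin{equation}\label{gap}
\max_{i\ne l}\rho_{il}\le\rho<1 .
\end{equation}
This is our only condition on the dependence. The sample size satisfies
\begin{equation}\label{size}
\log p=o(n).
\end{equation}
Finally, put $u=(2\log p)^{1/2}$ and let the critical points $t_1,\ldots,t_p$ be such that
\begin{equation}\label{lev}
\max_i|t_i/u-1|\to0,\qquad \lambda_n\equiv\sum_iP(T_i>t_i)=O(1).
\end{equation}
We shall see that \eqref{lev} holds when each test has level $\lambda/p$, with $\lambda$ fixed.

\begin{theorem}\label{t1}
Assume \eqref{mom}--\eqref{lev}.

\textup{(i)} For each $\delta>0$, the probability that $T_i>t_i$ and $T_l>t_l$ for some $i\ne l$ with $|\rho_{il}|\ge\delta$ converges to zero.

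\textup{(ii)} There are integers $k=o(n)$ with the following property. Let $\cG$ be the $\sigma$-field generated by the first $n-k$ data vectors, and put $\pi_i=P(T_i>t_i\mid\cG)$. On an enlarged probability space there is a point process $\Pi$ on $\{1,\ldots,p\}\times(0,\infty)$ which, given $\cG$, is Poisson with intensity $\pi_ie^{-x}\,dx$. With probability converging to $1$, $\Pi$ consists of exactly one point $(i,\xi_i)$ for each $i$ such that $T_i>t_i$. Moreover, the maximum of $|u(T_i-t_i)-\xi_i|$ over these $i$ converges to zero in probability.
\end{theorem}

Thus the exceedances occur at the same indices as the points of a conditionally Poisson process, and their sizes are asymptotically independent and exponential. The second statement holds although, under \eqref{size}, the probabilities $P(T_i>t_i)$ need not be close to their normal approximations.

To describe the possible limits, let $P_i$ be the exact $p$-value, that is, $P(T_i\ge t)$ evaluated at $t=T_i$. By a Poisson process with random rate $L$ we mean a process on $[0,\infty)$ which, given $L$, is Poisson with constant intensity $L$.

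\begin{theorem}\label{t2}
\textup{(i)} If \eqref{mom}--\eqref{size} hold, then each subsequence has a further subsequence along which the point process $\{pP_1,\ldots,pP_p\}$ converges in distribution to a Poisson process with a random rate $L$ satisfying $E(L)\le1$.

\textup{(ii)} For every random variable $L\ge0$ with $E(L)\le1$, this limit is attained by an array that satisfies \eqref{mom}--\eqref{size} and has uncorrelated components.
\end{theorem}

Our last result needs no condition on the dependence. It is an asymptotic form of \v Sid\'ak's (1967) inequality, valid for one-sided tests, non-normal data and correlations of either sign.

\begin{theorem}\label{t3}
If \eqref{mom}, \eqref{size} and \eqref{lev} hold, then
\[
P(T_i\le t_i\text{ for all }i)\ge\prod_iP(T_i\le t_i)-o(1).
\]
\end{theorem}

\subsection{Applications}

In this section we work along a subsequence as in Theorem~\ref{t2}. If each test has level $\lambda/p$, the family-wise error rate converges to $1-E(e^{-\lambda L})$. By Jensen's inequality this is at most $1-e^{-\lambda}$, with equality only if $L=1$ almost surely. Hence a single number decides whether the independence approximation is correct. The rescaled $p$-values have the same limit as in the independent case if and only if the family-wise error rate does so at one value of $\lambda>0$. Whatever $L$ may be, the $p$-values below $\lambda/p$ are, given their number, asymptotically independent and uniform.

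Next consider the probability of $r$ or more false positives. Let $\psi_r(x)$ be the probability that a Poisson variable with mean $x$ is at least $r$. Then the probability in question converges to
\begin{equation}\label{kfwer}
E\{\psi_r(\lambda L)\}\le c_r\lambda,\qquad c_r=\sup_{x>0}\psi_r(x)/x .
\end{equation}
For $r\ge2$ the supremum is attained at some $x_r>0$. If $\lambda\le x_r$, then \eqref{kfwer} is sharp, as is seen by letting $L$ take the values 0 and $x_r/\lambda$ in Theorem~\ref{t2}(ii). The corresponding bound for general $p$-values, due to Lehmann and Romano (2005), has $1/r$ in place of $c_r$. Numerically, $c_2\approx0.298$ and $c_3\approx0.194$. To hold the probability of two, or three, false positives at $\alpha$ we may therefore test at level $3.35\,\alpha/p$, or $5.14\,\alpha/p$, instead of $2\alpha/p$ or $3\alpha/p$. On the other hand, assuming independence is not safe here. With $r=2$ and $\alpha=0.05$ it leads to $\lambda\approx0.355$, and the true error rate can then be as large as $0.106$.

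More generally, any bound that holds for Poisson processes and is concave and increasing in the rate carries over to the dependent case. For example, let $P_{(1)}\le P_{(2)}\le\cdots$ be the ordered $p$-values and fix $m$. Applying the inequality of Simes (1986) given $L$, we find that the limiting probability that $P_{(j)}\le j\alpha/p$ for some $j\le m$ is at most $\alpha E(L)\le\alpha$. No harmonic correction is needed. We make no claim about the Benjamini--Hochberg procedure with unrestricted $m$, which can fail for correlated normal statistics (Dobriban (2026)).

These statements concern exact $p$-values. They are unchanged if $P_i$ is replaced by an approximation with vanishing relative error. With three bounded moments, normal calibration has this property when $\log p=o(n^{1/3})$; see Jing \emph{et al.}~(2003).

\subsection{Generalizations}

Two-sided tests are covered by applying Theorems~\ref{t1} and~\ref{t3} to the $2p$ variables $\pm U_{ij}$. In the first case \eqref{gap} must then hold for $|\rho_{il}|$.

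Theorem~\ref{t2} also gives information at the lower levels used for false discovery rates. Let $V(\tau)$ be the number of $P_i\le\tau$. Under \eqref{mom}--\eqref{size}, if $\tau\to0$ and $p\tau\to\infty$, then for each $x\in(0,1)$,
\begin{equation}\label{low}
\{V(x\tau)-xV(\tau)\}/(p\tau)\to0\quad\text{in probability}.
\end{equation}
So here too dependence acts, to first order, through a random factor. To prove \eqref{low}, select $\lfloor A/\tau\rfloor$ components at random without replacement, and let $V'$ be the count for those components. For $y=x$ and $y=1$, the difference $V'(y\tau)/A-V(y\tau)/(p\tau)$ has mean square at most $A^{-1}+o(1)$. Theorem~\ref{t2}(i) applies to every selection, and shows that each limit law of $V'(x\tau)-xV'(\tau)$ has second moment at most $A$. Now let $A\to\infty$.

Our results have limits. Condition \eqref{gap} cannot be omitted from Theorem~\ref{t1}, since components could be duplicated. Nor can $\lambda_n=O(1)$ be relaxed to $\lambda_n=O(u)$. To see this, let the components be the $p=q^2$ sums $2^{-1/2}(A_a+B_b)$ formed from two independent sets of $q$ standard normal variables, and let $n$ be very large. At the median of the largest statistic, $\lambda_n$ is of exact order $u$. Yet, with probability bounded away from zero, two statistics with correlation $\frac12$ exceed that level. We do not know what happens between these two orders. Also, unlike Hall and Wang (2010), we obtain no rate of convergence, and our coupling matches the sizes of exceedances only approximately.

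\section{Proof of Theorem~\ref{t1}}

We write $\Phi$ for the standard normal distribution function, and $\Pb=1-\Phi$. Steps 1 and 2 reduce the problem to normal variables, and make no use of \eqref{gap}. Steps 3--6 treat the normal case, and Step 7 completes the proof.

\subsection{Step 1: Preliminaries}

Remainders in Steps 1, 2 and 7 are uniform in $i$, but may depend on fixed constants such as $K$ and $M$. Put
\[
V_i^2=\sum_jU_{ij}^2,\qquad R_i=\sum_jU_{ij}/V_i,\qquad s_i=t_i(1+t_i^2/n)^{-1/2},\qquad X_i=u(R_i-s_i).
\]
Since $T_i=R_i(1-R_i^2/n)^{-1/2}$ and $u^2=o(n)$, we have $s_i\sim u$, the events $T_i>t_i$ and $X_i>0$ coincide, and $u(T_i-t_i)=\{1+o(1)\}X_i$ when $X_i$ is bounded.

By \eqref{mom} and \eqref{size} we may choose $\ep_n\to0$ so slowly that $b=\ep_nn^{1/2}/u\to\infty$ and $\max_iE\{U_{i1}^21(|U_{i1}|>b)\}=o(\ep_n^2)$. Let $Y_{ij}=U_{ij}1(|U_{ij}|\le b)$. Then $nE(Y_{i1})=o(un^{1/2})$, $E(Y_{i1}^2)\to1$ and $nP(|U_{i1}|>b)=o(u^2)$. For fixed $\eta>0$, each of the inequalities
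\begin{equation}\label{reg}
\#\{j:|U_{ij}|>b\}\le\eta u^2,\qquad
\Big|n^{-1}\sum_jY_{ij}^2-1\Big|\le\eta,\qquad
\sum_jY_{ij}\le(1+\eta)un^{1/2}
\end{equation}
fails with probability $o(p^{-1})$. For the first we use the binomial bound $P(H\ge a)\le\{eE(H)/a\}^a$. For the others, Bernstein's inequality gives the bounds $2\exp(-C_\eta u^2/\ep_n^2)$ and $\exp[-\{(1+\eta)^2+o(1)\}u^2/2]$. The same is then true for a sequence $\eta=\eta_n\to0$. Call $i$ \emph{regular} if \eqref{reg} holds with this $\eta$. The expected number of irregular indices converges to zero.

If $i$ is regular, the Cauchy--Schwarz inequality gives $R_i\le\sum_jY_{ij}/V_i+\eta^{1/2}u$, and also $V_i^2\ge(1-\eta)n$. Therefore
\begin{equation}\label{reg2}
\text{if $i$ is regular and $X_i\ge-M$, then }\quad V_i^2\sim n,\quad R_i\sim u,\quad\sum_jY_{ij}\sim un^{1/2}.
\end{equation}
If $\rho_{il}\le-\delta$, where $0<\delta<1$, then $\operatorname{var}(Y_{i1}+Y_{l1})\le2(1-\delta)+o(1)$. By Bernstein's inequality, the probability that $\sum_j(Y_{ij}+Y_{lj})\ge\{2-o(1)\}un^{1/2}$ is at most $p^{-2/(1-\delta)+o(1)}$. Summing over pairs and using \eqref{reg2},
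\begin{equation}\label{neg}
P(X_i\ge-M\text{ and }X_l\ge-M\text{ for some $i,l$ with }\rho_{il}\le-\delta)\to0 .
\end{equation}

\subsection{Step 2: Deleting and restoring a block of data}

Fix $K\ge16$ and let $k=\lfloor Kn/u^2\rfloor$, so that $k\to\infty$ and $k=o(n)$. Let $V_i^-$ and $R_i^-$ be computed from the first $n-k$ data vectors, which generate $\cG$, and put $X_i^-=u(R_i^--s_i)$. Step 1 applies also to this reduced sample.

First we condition on $\cG$. Let $Z_i=k^{-1/2}\sum_{j>n-k}U_{ij}$. By \eqref{mom}, $k^{-1}\sum_{j>n-k}U_{ij}^2\to1$ in probability. By Lindeberg's theorem, any bounded number of the $Z_i$ are asymptotically jointly normal, with covariances $\rho_{il}$, uniformly in the choice of indices. Suppose that $i$ is regular in the reduced sample and $X_i^-\ge-M$. Expanding
\[
R_i=\big(R_i^-+k^{1/2}Z_i/V_i^-\big)\Big\{1+(V_i^-)^{-2}\sum_{j>n-k}U_{ij}^2\Big\}^{-1/2}
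\]
and using \eqref{reg2}, we obtain, conditionally on $\cG$,
\begin{equation}\label{fwd}
X_i=X_i^--\tfrac12K+K^{1/2}Z_i+o_P(1).
\end{equation}

Next we condition instead on the unordered values $U_{i1},\ldots,U_{in}$, supposing that $i$ is regular and $X_i\ge-M$. The last $k$ values form a sample drawn without replacement. We have $R_i^-=(R_i-A)(1-B)^{-1/2}$, where $A=\sum_{j>n-k}U_{ij}/V_i$ and $B=\sum_{j>n-k}U_{ij}^2/V_i^2$. Now $uA$ has mean $ukR_i/n=K+o(1)$ and variance at most $u^2k/n\le K$. The mean of $B$ is $k/n$. The terms of $B$ with $|U_{ij}|>b$ have total mean $o(u^{-2})$, by \eqref{reg} and \eqref{reg2}. The sum of the others has variance at most $(k/n)b^2/V_i^2=o(u^{-4})$. Thus $u^2B=K+o_P(1)$, whence $X_i-X_i^-=uA-\frac12K+o_P(1)$. Under this conditioning, therefore,
\begin{equation}\label{bwd}
P\big(|X_i-X_i^--\tfrac12K|>y\big)\le Ky^{-2}+o(1),\qquad y>0.
\end{equation}

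Let $\Lambda(y)=\sum_iP(X_i>y)$ and $\Lambda^-(y)=\sum_iP(X_i^->y)$. By \eqref{fwd},
\[
\{\Pb(\tfrac12K^{1/2}-yK^{-1/2})-o(1)\}\Lambda^-(y)\le\lambda_n+o(1),
\]
so $\Lambda^-(y)$ is bounded in $n$ for each $K$ and $y$. Taking $K=16$, we deduce from \eqref{bwd} and \eqref{fwd} that
\begin{gather*}
\{\tfrac34-o(1)\}\Lambda(y)\le\sum_iP(X_i^->y-16,\,X_i\ge X_i^-)+o(1)\le\Pb(2)\Lambda^-(y-16)+o(1),\\
\Phi(2)\Lambda^-(y)\le\Lambda(y-16)+o(1).
\end{gather*}
Hence $\Lambda(y)$ is bounded and $\Lambda(y)\le\frac12\Lambda(y-32)+o(1)$. Consequently,
\begin{equation}\label{tight}
\limsup_n\Lambda(y)\text{ is finite for each $y$, and tends to zero as }y\to\infty .
\end{equation}

Return to general $K$. Let $\cC$ be the set of indices $i$ that are regular in the reduced sample and satisfy $|X_i^-+\frac12K|\le2K^{3/4}$. This set is $\cG$-measurable, and its expected size is bounded in $n$. By \eqref{bwd} and \eqref{tight},
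\begin{equation}\label{out}
E\sum_{i\notin\cC}\pi_i=\sum_iP(X_i>0,\,i\notin\cC)\le\Lambda(K^{3/4})+K^{-1/2}\lambda_n+o(1)\le\theta(K)+o(1),
\end{equation}
where $\theta(K)\to0$ as $K\to\infty$. For $i\in\cC$ define $z_i=K^{-1/2}(\frac12K-X_i^-)$ and $q_i=\Pb(z_i)$. Then
\begin{equation}\label{cand}
X_i=K^{1/2}(Z_i-z_i)+o_P(1),\qquad|K^{-1/2}z_i-1|\le2K^{-1/4},\qquad E\sum_{i\in\cC}|q_i-\pi_i|\to0 .
\end{equation}
In particular, $E\sum_{i\in\cC}q_i\le\lambda_n+o(1)$.

\subsection{Step 3: Pairs of normal exceedances}

The following result is the core of the proof. Notation in Steps 3--6 is independent of that in Steps 1 and 2.

\begin{lemma}
Fix $\rho<1$, $\lambda<\infty$ and $\delta>0$. For each $u$ in a sequence diverging to infinity, let $v_1,\ldots,v_p$ be unit vectors in a Euclidean space, with $\rho_{il}=\ip{v_i}{v_l}\le\rho$ for $i\ne l$, and let $g$ be a standard normal vector in that space. Suppose that $\max_i|t_i/u-1|\to0$ and $\sum_i\Pb(t_i)\le\lambda$. Then
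\[
P\big(\ip g{v_i}>t_i\text{ and }\ip g{v_l}>t_l\text{ for some $i\ne l$ with }\rho_{il}\ge\delta\big)\to0 .
\]
\end{lemma}

Suppose that the lemma is false, so that along a subsequence the probability is at least $2c>0$. Then $\delta\le\rho$. The assumptions imply that $\log p\le\frac12u^2+o(u^2)$. Since $\Pb(t+x)\le e^{-tx}\Pb(t)$, we may fix $A$ so large that $P(\cE)\ge c$, where $\cE$ is the event that such a pair exists and $\ip g{v_i}\le t_i+A/u$ for all $i$. On $\cE$, let $Y=(I,J)$ be chosen uniformly from the ordered pairs in question. Off $\cE$, give $Y$ a dummy value. In this step we show that, on a suitable scale, conditioning on $Y$ merely shifts the mean.

Write $g=B_1$, where $B$ is a standard Brownian motion that is independent of $Y$ given $B_1$. Define
\[
d_t=(1-t)^{-1}E(B_1-B_t\mid Y,B_t),\qquad W_t=B_t-\int_0^td_s\,ds .
\]
We use the following properties of the F\"ollmer drift (F\"ollmer (1985), Lehec (2013)). In the filtration generated by $Y$ and $B$, the process $d_t$, $0\le t<1$, is a martingale and $W$ is a Brownian motion. Also, $\frac12\int_s^1E|d_t|^2dt$ equals the mutual information of $Y$ and $B_1$ given $B_s$, and so does not exceed the conditional entropy $H(Y\mid B_s)$.

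Let $\omega_i=\exp(u\ip{B_s}{v_i}-\frac12su^2)$, which has mean 1. Since entropy is at most cross-entropy,
\[
H(I\mid B_s,\cE)\le E\Big(\log\sum_i\omega_i-\log\omega_I\Bigm|\cE\Big)\le\log(p/c)-\tfrac12su^2+o(u^2).
\]
Here we used $E(B_s\mid B_1,Y)=sB_1$. The same bound holds for $J$. Therefore
\begin{equation}\label{energy}
\int_s^1E|d_t|^2\,dt\le2(1-s)u^2+o(u^2).
\end{equation}
The functions $u^{-2}E|d_t|^2$ are nondecreasing in $t$. By \eqref{energy} and Helly's theorem, they converge on $[0,1)$, along a subsequence, to a nondecreasing function $e\le2$. For fixed $\tau$, the martingale property and \eqref{energy} give
\[
\limsup\,(\tau u^2)^{-1}\int_{1-\tau}^1E|d_t-d_{1-\tau}|^2\,dt\le e(1-)-e(1-\tau).
\]
Let $\tau\to0$ so slowly that the quantity under the $\limsup$ tends to zero, $E|d_{1-\tau}|^2\le3u^2$, $\max_i|t_i/u-1|=o(\tau)$ and $w\equiv\tau^{1/2}u\to\infty$.

Put $s=1-\tau$. Let $\gamma$ be the centred normal law with covariance $w^{-2}$ times the identity, and call a vector with this law a \emph{noise}. Define
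\[
G=(B_1-B_s)/(\tau u),\qquad N=(W_1-W_s)/(\tau u),\qquad D=d_s/u .
\]
Then $G$ is a noise independent of $B_s$, $N$ is a noise independent of $(Y,B_s)$, and $E|G-D-N|^2\to0$. The vector $B_s-sB_1$ is normal with covariance $s\tau$ times the identity, and is independent of $(B_1,Y)$. Hence, on $\cE$, we have $\ip G{v_I}\to1$ in mean square and $\ip{B_s}{v_I}=su+o_P(\tau u)$, and likewise for $J$. Let
\[
\cA=\{i:\ip{B_s}{v_i}\ge su-\eta\tau u\},
\]
where $\eta\to0$ so slowly that $\cE'=\cE\cap\{I,J\in\cA\}$ has probability $P(\cE)-o(1)$. The normal tail bound gives $E|\cA|\le\exp\{\frac12w^2+o(w^2)\}$.

We next show that $v_J$ has no preferred direction orthogonal to $v_I$. This is where we need $\lambda$ to be bounded. Fix $x>0$ and $i$, and let $a=a(i,B_s)$ be a unit vector orthogonal to $v_i$. The event $\cE\cap\{I=i,\ \ip{v_J}a>x\}$ implies that $\ip g{v_i}>t_i$ and that
\[
\max\{\ip g{v_l}-t_l:\ip{v_l}a>x\}\in(0,A/u].
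\]
Condition on $B_s$ and on the component of $B_1-B_s$ orthogonal to $a$. This determines $\ip g{v_i}$. The maximum increases at rate at least $x$ in $\ip{B_1-B_s}a$, which is normal with variance $\tau$. So the event has probability at most $\Pb(t_i)A/(xw)$. Summing over $i$, and repeating the argument for $-a$, we obtain
\[
P\{\cE,\ |\ip{v_J}{a(I,B_s)}|>x\}\le2\lambda A/(xw)\to0 .
\]
We apply this with $a$ a leading eigenvector of the second-moment matrix of $v_J-\rho_{IJ}v_I$ given $I$, $B_s$ and $\cE'$. It follows that the largest eigenvalue of this matrix tends to zero in mean.

Given $\cE'$, the variable $P(\cE'\mid B_s)$ exceeds $c/8$ with probability at least $\frac34$, for large $u$. By Markov's inequality we may therefore fix a value of $B_s$ for which this is so, and for which the preceding estimates hold conditionally on that value and on $\cE'$. From now on we use this conditional probability. Under it:
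\begin{itemize}
\item[(a)] $\cA$ is non-random, $\log|\cA|\le\frac12w^2+o(w^2)$, and $(I,J)$ is an exchangeable pair in $\cA$ with $\delta\le\rho_{IJ}\le\rho$;
\item[(b)] the largest eigenvalue of $E\{(v_J-\rho_{IJ}v_I)(v_J-\rho_{IJ}v_I)^{\mathrm T}\mid I\}$ is $o_P(1)$;
\item[(c)] $D$ is a function of $(I,J)$, $E|D|^2=O(1)$, $N$ is a noise independent of $(I,J)$, and $E|G-D-N|^2\to0$;
\item[(d)] $\ip G{v_I}$ and $\ip G{v_J}$ tend to 1 in mean square, and the law of $G$ has density at most $8/c$ with respect to $\gamma$.
\end{itemize}

Let $\cW$ be the quadratic Wasserstein distance. Say that a random vector $\mu$ is \emph{hidden given} $Z$ if $E\,\cW^2\{\mathcal L(\mu+N\mid Z),\gamma\}\to0$, where $N$ is a noise independent of $(\mu,Z)$. If $Z$ is constant, say that $\mu$ is \emph{hidden}. Talagrand's (1996) inequality states that the squared distance of any law from a translate of $\gamma$ is at most $2w^{-2}$ times its relative entropy with respect to that translate.

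By (d), the expected relative entropy of $\mathcal L(G\mid I)$ with respect to $\gamma$ is at most $\log|\cA|+\log(8/c)$. With respect to $\mathcal L(v_I+N\mid I)$ it is therefore at most
\[
\log|\cA|+\log(8/c)-w^2E\ip G{v_I}+\tfrac12w^2\le o(w^2).
\]
Also, $\cW\{\mathcal L(G),\gamma\}\to0$. Putting $\Delta(I,J)=D-v_I$, and using (c) and (d), we conclude that
\begin{equation}\label{hid}
v_I\text{ is hidden},\qquad\Delta(I,J)\text{ is hidden given }I,\qquad\ip{\Delta(I,J)}{v_J}=1-\rho_{IJ}+o_P(1).
\end{equation}

\subsection{Step 4: Trees of exceedances}

Fix an integer $\nu$ such that $\ep=\rho^\nu$ is sufficiently small. How small will depend only on $\rho$. Then fix an integer $m>4\{(1-\rho)\delta^\nu\}^{-2}$.

Starting from $I$, run $m$ conditionally independent paths $H_1,\ldots,H_m$, each consisting of $\nu$ steps of the Markov chain whose transition law is that of $J$ given $I$. This gives a tree with root $I$. By (a), each vertex has the distribution of $I$. Let $J_r$ be the endpoint of $H_r$, and let $\Delta_r$ be the sum of $\Delta(x,y)$ over the steps $x\to y$ of $H_r$. For $Q\subseteq\{1,\ldots,m\}$ put
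\[
\mu_Q=v_I+\sum_{r\in Q}\Delta_r .
\]
We claim that
\begin{equation}\label{tree}
\mu_Q\text{ is hidden, and }\ip{\mu_Q}{v_x}=1+o_P(1)\text{ for $x=I$ and each vertex $x$ of the paths in }Q,
\end{equation}
and that, up to $o_P(1)$, the inner product of the vectors at two vertices is the product of the correlations on the edges joining them.

To see this, add one edge $x\to y$ at a time, and let $\mu$ be the sum formed so far. Given the existing tree, the law of $\Delta(x,y)$ depends only on $x$. Hence
\[
\cW^2[\mathcal L\{\mu+\Delta(x,y)+N\},\mathcal L(\mu+N)]\le E\,\cW^2[\mathcal L\{\Delta(I,J)+N\mid I\},\gamma]\to0,
\]
so the new sum is hidden. For any unit vector $a$, the conditional root mean square of $\ip{\Delta(x,y)}a$ is at most the conditional Wasserstein distance plus $2/w$. Thus $\ip{\Delta(x,y)}{v_z}=o_P(1)$ for each earlier vertex $z$. By (b), and since $|\mu|=O_P(1)$, we have
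\[
\ip\mu{v_y}=\rho_{xy}\ip\mu{v_x}+o_P(1),\qquad\ip{v_z}{v_y}=\rho_{xy}\ip{v_z}{v_x}+o_P(1).
\]
Together with the last part of \eqref{hid}, this proves the claims.

Since $\mu_Q$ is hidden, given an independent noise $N$ we can construct a noise $\Gamma$ with $E|\mu_Q+N-\Gamma|^2\to0$. By (a) and a union bound, $\max_{i\in\cA}\ip\Gamma{v_i}\le1+o_P(1)$. On the other hand, Slepian's (1962) inequality compares the variables $\ip N{v_i}$ with equicorrelated ones. It shows that their maximum over any $M$ indices, chosen independently of $N$, is at least $w^{-1}\{2(1-\rho)\log M\}^{1/2}-o_P(1)$. Therefore, for each fixed $x>0$,
\begin{equation}\label{count}
w^{-2}\log\#\{i\in\cA:\ip{\mu_Q}{v_i}\ge1-x\}\le\frac{x^2}{2(1-\rho)}+o_P(1).
\end{equation}

\subsection{Step 5: Resampling the root}

For discrete random variables $Z$ and $Z'$, let $\iota(Z\mid Z')$ denote $-w^{-2}\log P(Z=z\mid Z'=z')$ evaluated at $(z,z')=(Z,Z')$, and define $\iota(Z)$ likewise. These nonnegative random variables satisfy the chain rule exactly. Moreover,
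\begin{gather}
\iota(Z\mid Z',Z'')\le\iota(Z\mid Z')+o_P(1),\label{i1}\\
\iota(Z\mid Z')\le w^{-2}\log|\mathcal S(Z')|+o_P(1)\quad\text{on the event }Z\in\mathcal S(Z'),\label{i2}
\end{gather}
for any set $\mathcal S(Z')$ determined by $Z'$. Both follow from Markov's inequality, since $P(Z\mid Z')/P(Z\mid Z',Z'')$ and $1\{Z\in\mathcal S(Z')\}/\{|\mathcal S(Z')|P(Z\mid Z')\}$ have mean at most 1.

We also need a lower bound. Let $Z$ and $Z'$ take values in $\cA$, let $\Gamma$ be any noise, and fix $y>0$ and $\beta\in[0,1]$. Then
\begin{equation}\label{i3}
\iota(Z,Z')\ge\frac{y^2}{1+\beta}-o_P(1)\quad\text{on the event }\ip\Gamma{v_Z}\ge y,\ \ip\Gamma{v_{Z'}}\ge y,\ \rho_{ZZ'}\le\beta .
\end{equation}
Indeed, at most $e^{xw^2}$ pairs $(i,l)$ have probability $e^{-xw^2}$ or more. For each fixed pair with $\rho_{il}\le\beta$, the chance that $\ip\Gamma{v_i+v_l}\ge2y$ is at most $\exp\{-w^2y^2/(1+\beta)\}$.

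By (a), \eqref{tree}, \eqref{i2} and \eqref{i3}, both $\iota(I)$ and $\iota(J_r)$ equal $\frac12+o_P(1)$, and $\iota(I,J_r)\ge(1+\ep)^{-1}-o_P(1)$. If $Z$ is any collection of endpoints other than $J_r$, then $J_r$ is independent of $Z$ given $I$. Thus
\begin{equation}\label{step}
\iota(I\mid Z)-\iota(I\mid Z,J_r)=\iota(J_r\mid Z)-\iota(J_r\mid I)\le\iota(I)+\iota(J_r)-\iota(I,J_r)+o_P(1)\le\ep+o_P(1).
\end{equation}
So one endpoint says little about the root. However, all $m$ of them determine it. By Step 4, $\sum_rv_{J_r}$ is the sum of a multiple of $v_I$, with coefficient at least $m\delta^\nu-o_P(1)$, and a vector orthogonal to $v_I$ of squared length at most $m+o_P(1)$. By the choice of $m$, with probability tending to 1 the index $I$ uniquely maximizes $\ip{\sum_rv_{J_r}}{v_i}$. Hence $\iota(I\mid J_1,\ldots,J_m)=o_P(1)$, by \eqref{i2}.

The sequence $\iota(I\mid J_1,\ldots,J_h)$, $0\le h\le m$, therefore passes from $\frac12+o_P(1)$ to $o_P(1)$, and falls by at most $\ep+o_P(1)$ at each step. Along a subsequence we can fix $h$ such that, with $F=(J_1,\ldots,J_h)$, the probability that $\ep\le\iota(I\mid F)\le3\ep$ is bounded away from zero. Discard the other paths and write $\mu=\mu_{\{1,\ldots,h\}}$. Define
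\[
\cI(F)=\{i:e^{-3\ep w^2}\le P(I=i\mid F)\le e^{-\ep w^2}\},
\]
a set with at most $e^{3\ep w^2}$ elements. Draw $I'$ from the conditional law of $I$ given $F$, independently of the rest of the tree. Then $(I',F)$ has the law of $(I,F)$. The event
\[
\cD=\{I\in\cI(F),\ I'\in\cI(F),\ I'\ne I\}
\]
has probability at least $P\{I\in\cI(F)\}^2-e^{-\ep w^2}$, which is bounded away from zero.

We show that $I'$ is almost as high as $I$. Let $N$ be a noise independent of the tree and of $I'$, and let $\Gamma$ be a noise with $E|\mu+N-\Gamma|^2\to0$. For each possible value $f$ of $F$, define the convex set
\[
\cK_f=\Big\{x:\ip x{v_j}\ge1-\eta\text{ for each entry $j$ of $f$},\ \ \sum_{i\in\cA}e^{w^2\ip x{v_i}}\le e^{(1+\eta)w^2}\Big\}.
\]
At $x=\Gamma$ the sum has mean $|\cA|e^{w^2/2}$. By (a) and \eqref{tree} we can therefore let $\eta\to0$ so slowly that $P(\Gamma\in\cK_F)\to1$. No point belongs to more than $e^{2h\eta w^2}$ of these sets, so $\sum_f\gamma(\cK_f)\le e^{o(w^2)}$.

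Let $c_f$ be the mean of $\gamma$ conditioned on $\cK_f$; null sets $\cK_f$ can be ignored. A normal law conditioned on a convex set satisfies the Gaussian concentration inequality (see Ledoux (2001)). That is, for unit vectors $v$,
\[
\gamma\{x\in\cK_f:|\ip{x-c_f}v|>y\}\le2\gamma(\cK_f)e^{-w^2y^2/2}.
\]
Take $y=3\ep^{1/2}$, and sum over $f$ and over $v=v_i$ with $i\in\cI(f)$. The total is at most $\exp\{-\frac32\ep w^2+o(w^2)\}$. Thus, with probability tending to 1,
\begin{equation}\label{conc}
|\ip{\Gamma-c_F}{v_i}|\le3\ep^{1/2}\quad\text{for all }i\in\cI(F).
\end{equation}
Since $\ip\Gamma{v_I}\to1$ in probability, it follows that $P\{I\in\cI(F),\ \ip{c_F}{v_I}<1-4\ep^{1/2}\}\to0$. This event involves only $(I,F)$, so the same is true for $I'$. Now apply \eqref{conc} with $i=I'$, and note that $\ip N{v_{I'}}=o_P(1)$. On $\cD$, apart from an event of probability $o(1)$, we obtain
\begin{equation}\label{high}
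\ip\Gamma{v_{I'}}\ge1-7\ep^{1/2},\qquad1-8\ep^{1/2}\le\ip\mu{v_{I'}}\le2 .
\end{equation}

\subsection{Step 6: Completion of the proof of the lemma}

The idea is to remove a small number of paths. This lowers the height of $I'$ only slightly, but leaves too many possible values of $I'$ for \eqref{count} to hold. We work on $\cD$ and ignore events of probability $o(1)$.

Write $H_Q=(H_r:r\in Q)$. For $r\notin Q\subseteq\{1,\ldots,h\}$, put
\[
a_r(Q)=\iota(I'\mid I,H_Q)-\iota(I'\mid I,H_Q,H_r)=\iota(H_r\mid I)-\iota(H_r\mid I,I',H_Q).
\]
The two expressions agree because the paths are independent given $I$. By \eqref{i1}, $a_r(Q)$ is nonnegative and increasing in $Q$, up to $o_P(1)$. Let $a_r=a_r(\{1,\ldots,r-1\})$. We record three properties of these numbers.

First, $\iota(I'\mid I,H_1,\ldots,H_h)=\iota(I'\mid F)\le3\ep$. By \eqref{i3} and \eqref{high}, and since $I'\ne I$,
\begin{equation}\label{a1}
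\sum_ra_r=\iota(I,I')-\iota(I)-\iota(I'\mid F)\ge\frac{(1-7\ep^{1/2})^2}{1+\rho}-\frac12-3\ep-o_P(1)\ge c_0,
\end{equation}
where $c_0=(1-\rho)/8$ and $\ep$ is small.

Second, let $F_r$ denote $F$ with $J_r$ omitted. Enlarging $Q$ to contain all indices other than $r$, and using \eqref{i1} and then \eqref{step} for $I'$, we find that
\begin{equation}\label{a2}
a_r\le\iota(I'\mid F_r)-\iota(I'\mid F)+o_P(1)\le\ep+o_P(1).
\end{equation}

Third, let $S\subseteq\{1,\ldots,h\}$ have complement $Q$. Bound each $a_r$, $r\in S$, by $a_r(Q\cup\{1,\ldots,r-1\})+o_P(1)$. The resulting sum telescopes, and gives
\begin{equation}\label{a3}
\sum_{r\in S}a_r\le\iota(I'\mid I,H_Q)+o_P(1).
\end{equation}

Now let $b_r=\ip{\Delta_r}{v_{I'}}$, so that $\sum_rb_r\le3$ by \eqref{high}. Put $\tilde a_r=\max(a_r,0)+w^{-1}$, which equals $a_r+o_P(1)$. List the paths in increasing order of $b_r/\tilde a_r$, and let $S$ be the shortest initial segment for which $\sum_S\tilde a_r\ge\ep^{1/2}$. It exists by \eqref{a1}, if $\ep^{1/2}\le c_0$. By \eqref{a2}, $\sum_S\tilde a_r\le2\ep^{1/2}$. The ratio $\sum b_r/\sum\tilde a_r$ is no larger for $S$ than for the whole list, and so $\sum_Sb_r\le6\ep^{1/2}/c_0$. With $Q$ the complement of $S$, \eqref{high} gives
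\[
\ip{\mu_Q}{v_{I'}}\ge1-C\ep^{1/2},\qquad C=8+6/c_0 .
\]
There are only $2^h$ possible sets $Q$, so \eqref{count}, \eqref{i2} and \eqref{a3} hold for all of them simultaneously. For each fixed $Q$, the vector $\mu_Q$ is a function of $(I,H_Q)$. Hence
\[
\ep^{1/2}-o_P(1)\le\iota(I'\mid I,H_Q)\le\frac{C^2\ep}{2(1-\rho)}+o_P(1)
\]
on an event whose probability is bounded away from zero. Since $C$ depends only on $\rho$, this is impossible when $\ep$ is small. The lemma is proved.

\subsection{Step 7: Strong approximation}

We return to the notation of Steps 1 and 2. Fix $K$ and $M$. With probability at least $1-\{\lambda_n+o(1)\}/M$ we have $\sum_{\cC}q_i\le M$, and then $|\cC|$ is bounded. On this event consider the probability, given $\cG$, that two indices in $\cC$ with $\rho_{il}\ge\delta$ both give exceedances. By \eqref{cand}, it differs by $o(1)$ from the same probability for normal variables with correlations $\rho_{il}$ and levels $z_i$.

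Apply the lemma with $K^{1/2}$, $z_i$ and $M$ in place of $u$, $t_i$ and $\lambda$. Since the lemma holds along every sequence of arrays, the normal probability is bounded by a quantity that depends only on $K$, $M$, $\rho$ and $\delta$, and that tends to zero as $K\to\infty$. Using \eqref{out}, and letting $n$, $K$ and $M$ diverge in that order, we obtain part (i) of the theorem for positive correlations. Negative correlations are covered by \eqref{neg}.

For part (ii), fix $K\ge256$, so that $z_i\ge\frac12K^{1/2}$. Apply part (i) to the reduced sample, with the levels for $R_i^-$ lowered to $s_i-(K+2K^{3/4})/u$. This is permissible because $\Lambda^-$ is bounded. It shows that the largest absolute correlation between distinct members of $\cC$ tends to zero in probability. Therefore we can construct variables $Z_i'$, $i\in\cC$, that are independent and standard normal given $\cG$, and satisfy
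\[
\max_{i\in\cC}|X_i-K^{1/2}(Z_i'-z_i)|=o_P(1).
\]
In particular, with probability tending to 1, the events $X_i>0$ and $Z_i'>z_i$ occur for the same $i\in\cC$.

Let $\Pi_0$ consist of the points $(i,\xi_i)$ for which $i\in\cC$ and $Z_i'>z_i$, where $\xi_i=\log\{q_i/\Pb(Z_i')\}$. Given $\cG$, these points are present independently with probabilities $q_i$, and their marks $\xi_i$ are independent and standard exponential. The normal hazard rate at $z>0$ lies between $z$ and $z+z^{-1}$. By \eqref{cand}, it follows that
\[
|\xi_i-K^{1/2}(Z_i'-z_i)|=O(K^{-1/8})\quad\text{whenever }\xi_i\le K^{1/8}.
\]
The probability that some mark exceeds $K^{1/8}$ is at most $\lambda_n\exp(-K^{1/8})+o(1)$.

Finally, couple each Bernoulli variable to a Poisson variable. Given $\cG$, this couples $\Pi_0$ to a Poisson process $\Pi$ with intensity $\pi_ie^{-x}dx$, in such a way that the two differ with probability at most
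\[
\sum_{i\in\cC}(q_i^2+|q_i-\pi_i|)+\sum_{i\notin\cC}\pi_i .
\]
By \eqref{out} and \eqref{cand}, the expected value of this bound is at most $\lambda_n\Pb(\frac12K^{1/2})+\theta(K)+o(1)$. The probability of an exceedance outside $\cC$ is at most $\theta(K)+o(1)$. All the errors vanish as $n\to\infty$ and then $K\to\infty$. Part (ii) follows on letting $K=K(n)$ diverge sufficiently slowly.

\section{Proofs of Theorems~\ref{t2} and~\ref{t3}}

\subsection{Proof of Theorem~\ref{t2}(i)}

Theorem 2.1 of Jing \emph{et al.}~(2003) gives an absolute constant $A$ such that
\[
|\log\{P(R_i\ge x)/\Pb(x)\}|\le A\Delta_i,\qquad\Delta_i=(1+x)^2E\big[U_{i1}^2\min\{1,(1+x)n^{-1/2}|U_{i1}|\}\big],
\]
whenever $0\le x\le n^{1/2}$ and $\Delta_i\le(1+x)^2/A$. By \eqref{mom} and \eqref{size}, $\Delta_i=o(x^2)$ when $x$ is of order $u$. Hence, for fixed $\lambda>0$, the levels $t_i=\inf\{t:P(T_i>t)\le\lambda/p\}$ satisfy \eqref{lev}.

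Take any sequence $i=i(n)$, and put $g_n(x)=pP(T_i>t_i+x/u)$. Consider the array formed from $p$ independent copies of component $i$. By \eqref{tight}, $g_n(x)$ is bounded for each $x$, so Theorem~\ref{t1} applies to this array at the level $t_i-1/u$. It shows that, for $x>-1$, the number of exceedances of $t_i+x/u$ is asymptotically a thinning of the number of exceedances of $t_i-1/u$, with retention probability $e^{-1-x}$. Both counts are binomial, so they are uniformly integrable and $g_n(x)=e^{-1-x}g_n(-1)+o(1)$. Since $g_n(0)\le\lambda\le g_n(x)$ for $x<0$, we conclude that $g_n(x)\to\lambda e^{-x}$.

By monotonicity, and because $i(n)$ was arbitrary, $pP_i=\lambda\exp\{-u(T_i-t_i)\}+o(1)$ uniformly over the indices with $T_i>t_i$. For all other indices, $pP_i\ge\lambda$. Theorem~\ref{t1}(ii) now shows that the points $pP_i$ in $[0,\lambda)$ are approximated by a Poisson process with random rate $\lambda^{-1}\sum_i\pi_i$, whose mean is at most 1. Choose a subsequence along which this rate converges in distribution for each integer $\lambda\ge1$. The limit law of the rate is determined by the limiting count in $[0,1)$, and so does not depend on $\lambda$. This proves part (i).

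\subsection{Proof of Theorem~\ref{t2}(ii)}

Suppose first that $L$ takes finitely many values and has mean 1. We may write $L=\sum_rh_r1(\xi>a_r)$, where $\xi$ is standard exponential, $h_r>0$, $a_r\ge0$ and $\sum_rh_re^{-a_r}=1$. Put $a(i)=a_r$ for a proportion $h_re^{-a_r}+o(1)$ of the indices $i$. Let $U_{ij}$ be the standardized version of
\[
\zeta_{ij}+(n/u)^{1/2}\sigma_{ij}\,1\{\eta_j\le a(i)/n\},
\]
where the $\zeta_{ij}$ are standard normal, the $\sigma_{ij}$ are random signs, the $\eta_j$ are uniform on $[0,1]$, and all are independent. The components are uncorrelated. The second term has variance $a(i)/u\to0$, so \eqref{mom} holds.

For fixed $p$, as $n\to\infty$, the $T_i$ converge jointly in distribution to
\[
T_i^*=(1+M_i/u)^{-1/2}\Big(\zeta_i+u^{-1/2}\sum_{j\le M_i}\sigma_{ij}\Big).
\]
Here the $\zeta_i$ are independent and standard normal, and $M_i$ counts the points in $[0,a(i)]$ of a single Poisson process of unit rate. Let $\xi$ be the first point of that process.

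Suppose that $t\sim u$. For each fixed $m\ge1$,
\[
P(T_i^*>t\mid M_i=m)\le\Pb\{t+\tfrac12m+o(1)\}=o\{\Pb(t)\}.
\]
Pinelis (1994) showed that a weighted sum of random signs with unit variance exceeds $t>0$ with probability at most an absolute constant times $\Pb(t)$. By the central limit theorem, this bound applies to $T_i^*$ given $M_i$. Dominated convergence then gives
\[
P(T_i^*>t,\,M_i\ge1)=o\{\Pb(t)\},\qquad P(T_i^*>t)\sim e^{-a(i)}\Pb(t).
\]
Thus the indices with $M_i\ge1$ can be ignored. Given $\xi$, the remaining statistics are those with $a(i)<\xi$. They are independent and standard normal, and each has $p$-value below $x/p$ with probability asymptotic to $e^{a(i)}x/p$. The limiting process is therefore Poisson with rate $\sum_rh_r1(\xi>a_r)=L$. Letting $p(n)$ diverge sufficiently slowly transfers this limit to the $T_i$.

Every law on $[0,\infty)$ with mean at most 1 is a weak limit of finitely supported laws with mean 1. A diagonal argument, in which we keep $\max_ia(i)/u\to0$, completes the proof.

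\subsection{Proof of Theorem~\ref{t3}}

Fix $K\ge256$ and use Steps 1 and 2. By \eqref{neg} for the reduced sample, the correlations between members of $\cC$ are bounded below by $-o_P(1)$. Since $|\cC|$ is bounded in probability, \eqref{cand} and Slepian's inequality give
\[
P(X_i\le0\text{ for all }i\in\cC\mid\cG)\ge\prod_{i\in\cC}(1-q_i)-o_P(1)\ge\exp\Big(-\sum_{i\in\cC}q_i\Big)-\sum_{i\in\cC}q_i^2-o_P(1).
\]
Take expectations, and apply Jensen's inequality and \eqref{out}. This yields
\[
P(T_i\le t_i\text{ for all }i)\ge e^{-\lambda_n}-\lambda_n\Pb(\tfrac12K^{1/2})-\theta(K)-o(1).
\]
Since $K$ is arbitrary and $\prod_iP(T_i\le t_i)\le e^{-\lambda_n}$, the theorem follows.

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Arguin, L.-P., Bovier, A. and Kistler, N. (2011). Genealogy of extremal particles of branching Brownian motion. \emph{Comm. Pure Appl. Math.} \textbf{64} 1647--1676.

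Berman, S.M. (1964). Limit theorems for the maximum term in stationary sequences. \emph{Ann. Math. Statist.} \textbf{35} 502--516.

Biskup, M. and Louidor, O. (2016). Extreme local extrema of two-dimensional discrete Gaussian free field. \emph{Comm. Math. Phys.} \textbf{345} 271--304.

Cai, T.T., Liu, W. and Xia, Y. (2014). Two-sample test of high dimensional means under dependence. \emph{J. Roy. Statist. Soc. Ser. B} \textbf{76} 349--372.

Chatterjee, S., Dembo, A. and Ding, J. (2013). On level sets of Gaussian fields. arXiv:1310.5175.

Clarke, S. and Hall, P. (2009). Robustness of multiple testing procedures against dependence. \emph{Ann. Statist.} \textbf{37} 332--358.

Ding, J. and Zeitouni, O. (2014). Extreme values for two-dimensional discrete Gaussian free field. \emph{Ann. Probab.} \textbf{42} 1480--1515.

Dobriban, E. (2026). The Benjamini--Hochberg procedure can fail to control the FDR for correlated two-sided Gaussian tests. arXiv:2607.12208.

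Efron, B. (2007). Correlation and large-scale simultaneous significance testing. \emph{J. Amer. Statist. Assoc.} \textbf{102} 93--103.

Eldan, R. (2018). Gaussian-width gradient complexity, reverse log-Sobolev inequalities and nonlinear large deviations. \emph{Geom. Funct. Anal.} \textbf{28} 1548--1596.

F\"ollmer, H. (1985). An entropy approach to the time reversal of diffusion processes. \emph{Lecture Notes in Control and Inform. Sci.} \textbf{69} 156--163. Berlin: Springer.

Hall, P. and Wang, Q. (2010). Strong approximations of level exceedences related to multiple hypothesis testing. \emph{Bernoulli} \textbf{16} 418--434.

Isaev, M., Rodionov, I., Zhang, R.-R. and Zhukovskii, M. (2021). Extremal independence in discrete random systems. arXiv:2105.04917.

Jing, B.-Y., Shao, Q.-M. and Wang, Q. (2003). Self-normalized Cram\'er-type large deviations for independent random variables. \emph{Ann. Probab.} \textbf{31} 2167--2215.

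Leadbetter, M.R., Lindgren, G. and Rootz\'en, H. (1983). \emph{Extremes and Related Properties of Random Sequences and Processes}. New York: Springer.

Ledoux, M. (2001). \emph{The Concentration of Measure Phenomenon}. Providence, RI: Amer. Math. Soc.

Leek, J.T. and Storey, J.D. (2008). A general framework for multiple testing dependence. \emph{Proc. Natl. Acad. Sci. USA} \textbf{105} 18718--18723.

Lehec, J. (2013). Representation formula for the entropy and functional inequalities. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{49} 885--899.

Lehmann, E.L. and Romano, J.P. (2005). Generalizations of the familywise error rate. \emph{Ann. Statist.} \textbf{33} 1138--1154.

Liu, W. and Shao, Q.-M. (2014). Phase transition and regularized bootstrap in large-scale $t$-tests with false discovery rate control. \emph{Ann. Statist.} \textbf{42} 2003--2025.

Mittal, Y. and Ylvisaker, D. (1975). Limit distributions for the maxima of stationary Gaussian processes. \emph{Stochastic Process. Appl.} \textbf{3} 1--18.

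Nazarov, F. (2003). On the maximal perimeter of a convex set in $\mathbb R^n$ with respect to a Gaussian measure. \emph{Lecture Notes in Math.} \textbf{1807} 169--187. Berlin: Springer.

Panchenko, D. (2013). The Parisi ultrametricity conjecture. \emph{Ann. of Math.} \textbf{177} 383--393.

Pinelis, I. (1994). Extremal probabilistic problems and Hotelling's $T^2$ test under a symmetry condition. \emph{Ann. Statist.} \textbf{22} 357--368.

Ruzmaikina, A. and Aizenman, M. (2005). Characterization of invariant measures at the leading edge for competing particle systems. \emph{Ann. Probab.} \textbf{33} 82--113.

\v Sid\'ak, Z. (1967). Rectangular confidence regions for the means of multivariate normal distributions. \emph{J. Amer. Statist. Assoc.} \textbf{62} 626--633.

Simes, R.J. (1986). An improved Bonferroni procedure for multiple tests of significance. \emph{Biometrika} \textbf{73} 751--754.

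Slepian, D. (1962). The one-sided barrier problem for Gaussian noise. \emph{Bell System Tech. J.} \textbf{41} 463--501.

Su, Z.-Y. and Zhao, Y.-K. (2026). Sharp high-dimensional self-normalized central limit theorems. arXiv:2611.31060.

Talagrand, M. (1996). Transportation cost for Gaussian and other product measures. \emph{Geom. Funct. Anal.} \textbf{6} 587--600.

Wu, W., Guo, X. and Zhou, W.-X. (2026). Cram\'er-type Gaussian and bootstrap approximations for maxima of self-normalized sums. arXiv:2612.20356.

Zhang, Z. and Yeung, R.W. (1998). On characterization of entropy function via information inequalities. \emph{IEEE Trans. Inform. Theory} \textbf{44} 1440--1452.
\par\endgroup

\end{document}
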